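\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title{Embedding symmetric spaces in equal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

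\begin{abstract}
We determine which products of $n$ rank one symmetric spaces embed quasi-isometrically into a given symmetric space of non-compact type of rank $n$, in terms of embeddings between rank one spaces. This is the optimal form of the theorem of Bensaid--Nguyen on products of hyperbolic planes. It follows from a necessary and sufficient condition that applies to any two symmetric spaces of equal rank. In particular we obtain a converse to a theorem of Fisher--Whyte: if the domain has no rank one factor, then a quasi-isometric embedding exists if and only if an $AN$-map exists. When the root system of the target is reduced, the same holds for coarse embeddings.
\end{abstract}
\maketitle

\section{Introduction}

A symmetric space of non-compact type is determined, up to rescaling its factors, by its quasi-isometry class \cite{Pa,KL,EF}. It is harder to decide when one such space $X$ embeds quasi-isometrically into another one $Y$, which we write $X\emb Y$. The rank cannot decrease, even under a coarse embedding \cite{Be}, so the first case to understand is that of equal rank.

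Fisher and Whyte \cite{FW} showed that, in equal rank, an injective homomorphism between the solvable Iwasawa groups, called an \emph{$AN$-map}, is a quasi-isometric embedding. They also found an obstruction: the pattern of Weyl hyperplanes of $X$ must embed linearly in that of $Y$. For irreducible spaces of higher rank, when all such linear embeddings are conformal, they proved that every quasi-isometric embedding is close to a totally geodesic one. Nguyen \cite{Ng} reduced the study of embeddings to irreducible targets, and Bader, Bensaid and Petyt \cite{BBP} proved further rigidity results for spaces of the same spherical type.

The pattern obstruction is empty when $X$ is a product of rank one spaces. For such products, Bensaid and Nguyen \cite{BN} proved that $(\Hy^2)^n\emb Y$ for every $Y$ of rank $n$, and more generally that a certain product of $n$ cross sections of $Y$ embeds. We find all the products that embed. Here $\Hy^d$ is real hyperbolic space, and $\Hy^d_\KK$ is hyperbolic space over $\KK=\RR,\CC,\mathbb H$, with $\Hy^1_\KK=\Hy^{\dim_\RR\KK}$.

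\begin{thm}\label{thm:products}
Let $Y=G'/K'$ be an irreducible symmetric space of non-compact type of rank $n\ge2$, and let $X_1,\dots,X_n$ be symmetric spaces of non-compact type of rank one. Then $X_1\times\dots\times X_n\emb Y$ if and only if, after reordering, $X_i\emb Y_i$ for all $i$, where $Y_1\times\dots\times Y_n$ is one of the products listed for $G'$ below.
\begin{itemize}
\item[(a)] $G'$ split, complex, $\mathrm{SL}_{n+1}(\mathbb H)$, $\mathrm{SO}^*(4n)$ with $n\ge3$, $E_6^{-26}$ or $E_7^{-25}$: the product $(\Hy^{m+1})^n$, where $m=1,2,4,4,8,8$ respectively.
\item[(b)] $G'=\mathrm{SO}(n,n+k)$ with $k\ge1$, or $\mathrm{SU}(n,n+k)$ or $\mathrm{Sp}(n,n+k)$ with $k\ge0$. Let $\KK=\RR,\CC,\mathbb H$ respectively, and $m=\dim_\RR\KK$. The products are
\[
\Hy_\KK^{k_1+1}\times\dots\times\Hy_\KK^{k_r+1}\times(\Hy^{m+1})^{n-r},\qquad 1\le r\le n,\quad \textstyle\sum k_i=k,
\]
with $k_i\ge0$ ($k_i\ge1$ if $\KK=\RR$), and also $(\Hy^{m+1})^n$ if $n\ge3$.
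\item[(c)] $G'=\mathrm{SO}^*(4n+2)$: the product $\Hy^3_\CC\times(\Hy^5)^{n-1}$, and also $(\Hy^5)^n$ if $n\ge3$.
\item[(d)] $G'=E_6^{-14}$: the products $\Hy^5_\CC\times\Hy^7$ and $\Hy^2_\CC\times\Hy^2_\CC$.
\item[(e)] $G'=E_6^{2}$, $E_7^{-5}$ or $E_8^{-24}$, with $m=2,4,8$ respectively: the products $(\Hy^{m+1})^3\times\Hy^2$ and $(\Hy^{m+1})^2\times\Hy^{j+1}\times\Hy^{m-j+1}$ for $1\le j<m$.
\end{itemize}
\end{thm}

Up to local isomorphism, the list contains every simple group of real rank at least two. Recall that $\Hy^d\emb\Hy^{d'}$ if and only if $d\le d'$. So, for example, $\Hy^{d_1+1}\times\dots\times\Hy^{d_n+1}$ embeds into the symmetric space of $\mathrm{SO}(n,n+k)$, $k\geq1$, if and only if
\[
\sum_{i\,:\,d_i\ge2}d_i\le k .
\]

The same method shows that the construction of Fisher--Whyte detects all the pairs for which an embedding exists, once rank one phenomena are set aside.

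\begin{thm}\label{thm:converse}
Let $X$ and $Y$ be symmetric spaces of non-compact type of equal rank.
\begin{itemize}
\item[(1)] Suppose that $X$ has no rank one factor, or that all its rank one factors are real hyperbolic and the restricted root system of $Y$ is reduced. Then $X\emb Y$ if and only if there is an $AN$-map from $X$ to $Y$.
\item[(2)] Suppose that all the rank one factors of $X$, if any, are hyperbolic planes, and that the restricted root system of $Y$ is reduced. Then $X$ embeds coarsely into $Y$ if and only if there is an $AN$-map from $X$ to $Y$.
\end{itemize}
\end{thm}

Some hypothesis is needed: $\Hy^2_\CC\emb\Hy^d$ for large $d$ by \cite{BS}, and there is no $AN$-map between these spaces. Also, the theorem is about existence, since a given embedding need not be close to an $AN$-map \cite{FW,Ng}. For split and complex groups the condition can be made explicit.

\begin{cor}\label{cor:split}
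Let $X$ and $Y$ be the symmetric spaces of simple Lie algebras $\fg$ and $\fg'$ of real rank $n\ge2$, both split or both complex. Then $X$ embeds coarsely, or quasi-isometrically, into $Y$ if and only if $\fg$ is isomorphic to a subalgebra of $\fg'$, or $\fg$ has type $A_n$ and $\fg'$ has type $C_n$.
\end{cor}

For instance, at the level of symmetric spaces, there is no coarse embedding of $\mathrm{SL}_{n+1}(\RR)$ into $\mathrm{SO}(n,n+1)$ for $n\ge4$, of $\mathrm{SL}_5(\RR)$ into split $F_4$, or of $\mathrm{Sp}_4(\RR)$ into split $G_2$. The rigidity theorem of \cite{FW} does not apply to these pairs.

\subsection*{Main result}
We refer to Section \ref{sec:background} for the notation. Let $\fa\oplus\fn$ be the Iwasawa algebra of $X$. Objects attached to $Y$ carry a prime. Write $X=X_0\times X_1\times\dots\times X_l$, where $X_0$ has no rank one factor and $X_1,\dots,X_l$ have rank one. We allow $X_0$ to be a point and $l$ to be $0$. Let $\fn_0\subset\fn$ correspond to $X_0$, and let $\alpha_i$ be the simple root of $X_i$.

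Let $\beta$ be an indivisible root of $Y$, and let $\fm$ be a subalgebra of $\fn'_\beta=\fg'_\beta\oplus\fg'_{2\beta}$ which is the sum of its intersections with the two summands. We put $R(\fm)=\exp(\fm)\rtimes\RR$, where $t\in\RR$ acts by $e^t$ on $\fg'_\beta$ and by $e^{2t}$ on $\fg'_{2\beta}$, and we give this group a left-invariant Riemannian metric. Thus $R(\fn'_\beta)$ is quasi-isometric to a rank one cross section of $Y$. If $\fm$ is abelian and lies in one root space, then $R(\fm)$ is quasi-isometric to $\Hy^{\dim\fm+1}$.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be symmetric spaces of non-compact type of equal rank. Then $X\emb Y$ if and only if there exist
\begin{itemize}
\item[(i)] a linear isomorphism $T:\fa\to\fa'$ and an injective homomorphism $L:\fn_0\to\fn'$ with $[Ta,Lx]=L[a,x]$ for all $a\in\fa$, $x\in\fn_0$,
\item[(ii)] for $1\le i\le l$, an indivisible positive root $\beta_i$ of $Y$ with $\beta_i\circ T\in\RR_{>0}\,\alpha_i$, and a subalgebra $\fm_i\subset\fn'_{\beta_i}$ as above with $X_i\emb R(\fm_i)$,
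\end{itemize}
such that $L\fn_0,\fm_1,\dots,\fm_l$ commute pairwise.
\end{thm}

By an $AN$-map we always mean a pair $(T,L)$ as in (i), with $L$ defined on all of $\fn$. It integrates to an injective homomorphism of Iwasawa groups.

\begin{proof}[Proof of Theorem \ref{thm:converse}(1)]
An $AN$-map is a quasi-isometric embedding by \cite[Theorem 1.5]{FW}. For the converse, there is nothing to add if $l=0$. In the other case $\fm_i$ is an abelian subspace of $\fg'_{\beta_i}$, and $X_i\emb R(\fm_i)$ gives $\dim\fg_{\alpha_i}\le\dim\fm_i$. Rescale $T$ on the summand of $\fa$ given by $X_i$ so that $\beta_i\circ T=\alpha_i$, and extend $L$ by linear injections $\fg_{\alpha_i}\to\fm_i$.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} reduces the existence problem to linear algebra and to embeddings between negatively curved spaces. It does not solve the latter problem; for example, we do not know whether $\Hy^3\emb\Hy^2_\CC$. We prove nothing about Euclidean buildings, and nothing about coarse embeddings outside the range of Theorem \ref{thm:converse}(2).
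\end{rem}

\subsection*{About the proof}
The Iwasawa group $S=NA$ of $X$ is amenable, so it preserves a probability measure on a compact space of embeddings. For a typical embedding the height function is asymptotically linear, with slope $T$, and a counting argument shows that $T$ is invertible. Almost every flat $pA$ is then sent sublinearly close to a flat $\varphi(p)A'$. The map $\varphi:N\to N'$ sends cosets of root groups into cosets of root groups, and the commutator relations force it to be a homomorphism along the non-simple roots. Along the simple roots it need not be one, and we replace it by a derivative.

Putting an invariant measure on a space of embeddings is an idea of Shalom \cite{Sh}. Slopes of height functions obtained in this way, combined with volume counts, were recently used in \cite{OA} for quasi-isometries of unimodular solvable groups. Lemma \ref{lem:track} is a version in several variables of Kaimanovich's criterion for regular sequences \cite{Ka}.

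\subsection*{Organisation of the paper}
Section \ref{sec:background} contains the notation and the standard tools. The map $\varphi$ is constructed in Section \ref{sec:boundary}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Theorem \ref{thm:products} and Corollary \ref{cor:split} are deduced in Section \ref{sec:lists}. The Appendix proves Theorem \ref{thm:converse}(2).

\section{Background and preliminary results}\label{sec:background}

\subsection{Background}
A map $f$ between geodesic spaces is a \emph{coarse embedding} if
\[
\rho(d(x,y))\le d(f(x),f(y))\le\lambda\, d(x,y)+\lambda
\]
for some $\lambda$ and some function $\rho$ tending to infinity. It is a \emph{quasi-isometric embedding} if $\rho$ can be taken affine. We write $P\lesssim Q$ if $P\le CQ+C$ for a constant $C$ that does not depend on the variables, and $P\asymp Q$ if $P\lesssim Q\lesssim P$.

We refer to \cite{He} for the structure theory and the tables of multiplicities. Let $\fg=\mathfrak k\oplus\fa\oplus\fn$ be an Iwasawa decomposition of the Lie algebra of $\mathrm{Isom}(X)$, with Cartan involution $\theta$. Let $\Phi$ be the restricted root system, $\Phi^+$ the set of positive roots, and $\Sigma$ the set of indivisible positive roots. For $\alpha\in\Sigma$ put $\fn_\alpha=\fg_\alpha\oplus\fg_{2\alpha}$ and $N_\alpha=\exp\fn_\alpha$. One has $[\fg_\alpha,\fg_\alpha]=\fg_{2\alpha}$, and $N$ is generated by the $N_\alpha$ with $\alpha$ simple. A \emph{root vector} is a non-zero element of a root space. A subspace of $\fn$ is \emph{graded} if it is spanned by root vectors.

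We identify $X$ with $S=NA$, endowed with a left-invariant metric, and put $|s|=d(1,s)$. The \emph{height} $h(pe^a)=a$ is a $1$-Lipschitz homomorphism $S\to\fa$. For $p\in N$, the map $a\mapsto pe^a$ is an isometry onto a maximal flat $pA$. For $u\in N$ let $u^a=e^{-a}ue^a$. Then
\begin{equation}\label{eq:dist}
\begin{gathered}
d(pe^a,pue^a)=|u^a|,\qquad \log u^a=\sum_{\mu\in\Phi^+}e^{-\mu(a)}(\log u)_\mu,\\
|u|\asymp\log(1+\|\log u\|).
\end{gathered}
\end{equation}
Since $h$ is $1$-Lipschitz, for $p,q\in N$ we also have
\begin{equation}\label{eq:flatdist}
d(pe^a,qA)\le d(pe^a,qe^a)\le2\,d(pe^a,qA).
\end{equation}

\subsection{Preliminary results}
The first lemma is the argument of \cite[Theorem 1.5]{FW}.

\begin{lem}\label{lem:undist}
Let $\fm\subset\fn$ be a graded subalgebra. Let $\fb\subset\fa$ be a subspace containing a vector $b_0$ on which all the roots occurring in $\fm$ are positive. Then the inclusion of $\exp(\fm)\exp(\fb)$ in $S$ is a quasi-isometric embedding.
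\end{lem}

\begin{proof}
If $u\in\exp\fm$, then $u^{tb_0}$ lies in a fixed compact set for some $0\le t\lesssim\log(1+\|\log u\|)$. So the intrinsic length of $ue^b$ is $\lesssim|u|+|b|$. On the other hand $|b|\le|ue^b|$ and $|u|\le2|ue^b|$.
\end{proof}

In particular $R(\fm)\emb R(\widetilde\fm)$ whenever $\fm\subset\widetilde\fm$.

\begin{lem}\label{lem:sl2}
Let $\mu,\nu\in\Phi$ and $0\ne x\in\fg_\mu$. If $\langle\mu,\nu\rangle<0$, then $\ad x$ is injective on $\fg_\nu$. If $\langle\mu,\nu\rangle=0$, then $\ad x$ maps $\fg_\nu$ onto $\fg_{\nu+\mu}$, and every $y\in\fg_\nu$ that commutes with $x$ also commutes with $\theta x$.
\end{lem}

\begin{proof}
The vectors $x$ and $\theta x$ generate a copy of $\mathfrak{sl}_2(\RR)$. It acts on $\bigoplus_{j\in\mathbb Z}\fg_{\nu+j\mu}$, and the summands are the weight spaces. The weight of $\fg_\nu$ has the sign of $\langle\mu,\nu\rangle$. The statements are then standard facts on $\mathfrak{sl}_2$-modules.
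\end{proof}

We use the following special case of the Morse lemma of Lang and Schroeder.

\begin{thm}[\cite{LS}]\label{thm:LS}
Let $Y$ be a symmetric space of non-compact type of rank $n$, let $F\subset Y$ be a maximal flat, and let $g:\RR^n\to Y$ be a quasi-isometric embedding with $d(g(a),F)=o(|a|)$. Then the Hausdorff distance between $g(\RR^n)$ and $F$ is at most a constant $D$ that depends only on $Y$ and on the quasi-isometry constants of $g$.
\end{thm}

\section{The boundary map}\label{sec:boundary}

In this section $X$ and $Y$ have equal rank, and we are given a coarse embedding $S\to S'$. After a bounded perturbation (take barycenters with respect to a partition of unity), we may assume that it is $\lambda$-Lipschitz. Let $\rho$ be its lower control function, chosen affine if the embedding is quasi-isometric. Let $\Omega$ be the set of all $\lambda$-Lipschitz maps $f:S\to S'$ with lower control $\rho$ and $f(1)=1$. It is non-empty, and it is compact and metrizable for locally uniform convergence. The group $S$ acts continuously on the right on $\Omega$ by
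\[
(f\cdot s)(x)=f(s)^{-1}f(sx).
\]

\begin{lem}\label{lem:slope}
There are $f\in\Omega$, a linear map $T:\fa\to\fa'$ and a conull set $N^\circ\subset N$ such that $h'(f(pe^a))=Ta+o(|a|)$ for every $p\in N^\circ$.
\end{lem}

\begin{proof}
Since $S$ is solvable, it preserves an ergodic probability measure $\mathbb P$ on $\Omega$. If $a$ is in the open positive chamber, then $u^{ta}\to1$ as $t\to+\infty$ for every $u\in N$. By Mautner's lemma, an $A$-invariant vector of $L^2(\Omega,\mathbb P)$ is therefore $N$-invariant. So $\mathbb P$ is ergodic under $A$.

The functions $\eta_f(a)=h'(f(e^a))$ are $\lambda$-Lipschitz, and
\[
\eta_f(a+b)=\eta_f(a)+\eta_{f\cdot e^a}(b).
\]
Hence $Ta=\int\eta_f(a)\,d\mathbb P(f)$ is linear in $a$. By Birkhoff's theorem, $\eta_f(ka)/k$ converges almost surely as $k\to\infty$. The limit is $A$-invariant, because $|\eta_{f\cdot e^b}(ka)-\eta_f(ka)|\le2\lambda|b|$. So it equals $Ta$. Using a countable dense set of vectors $a$ and the Lipschitz bound, we get $\eta_f(a)=Ta+o(|a|)$ for all $f$ in a conull Borel set $\Omega^\circ$.

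By invariance of $\mathbb P$ and Fubini's theorem, there is $f$ such that $f\cdot p\in\Omega^\circ$ for almost every $p\in N$. Finally, $h'(f(pe^a))=h'(f(p))+\eta_{f\cdot p}(a)$.
\end{proof}

We fix $f$, $T$ and $N^\circ$ from now on.

\begin{lem}\label{lem:count}
Let $p\in N$, $\mu\in\Phi^+$, $0\ne x\in\fg_\mu$ and $a\in\fa$ with $\mu(a)<0$. For any sequence $(y_k)$ in $Y$, the set of $s\in\RR$ such that
\[
d\big(f(p\exp(sx)e^{ka}),y_k\big)=o(k)
\]
has measure zero.
\end{lem}

\begin{proof}
Suppose not, and let $\varepsilon>0$. There is a set $E$ of positive measure on which these distances are at most $\varepsilon k$ for all $k\ge k_0$. It contains at least $c\,e^{-k\mu(a)}$ points at mutual distance at least $e^{k\mu(a)}$, where $c>0$ does not depend on $k$. By \eqref{eq:dist}, the corresponding points $p\exp(sx)e^{ka}$ are uniformly separated in $X$. As $f$ is a coarse embedding, only a bounded number of them are sent into any one unit ball. But the ball $B(y_k,\varepsilon k)$ is covered by $Ce^{C\varepsilon k}$ unit balls, with $C$ depending only on $Y$. This is a contradiction when $C\varepsilon<-\mu(a)$.
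\end{proof}

\begin{lem}\label{lem:track}
Let $g:\fa\to S'$ be Lipschitz, with $h'(g(a))=Ta+o(|a|)$.
\begin{itemize}
\item[(1)] If $Ta=0$, then $|g(ta)|=o(t)$.
\item[(2)] If $T$ is an isomorphism, there is $m\in N'$ with $d(g(a),me^{Ta})=o(|a|)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $g(a)=q(a)e^{h'(g(a))}$ with $q(a)\in N'$. Then $d(g(a),q(a)e^{Ta})=o(|a|)$, so
\begin{equation}\label{eq:incr}
\big|(q(a)^{-1}q(b))^{Ta}\big|=o(|a|),\qquad\text{uniformly for }|a-b|\le1.
\end{equation}

(1) We may assume $|a|=1$. By \eqref{eq:incr} and \eqref{eq:dist}, $q(0)^{-1}q(ka)$ is a product of $k$ elements whose logarithms have norm at most $e^{o(k)}$. In a group of unipotent matrices, the entries of such a product are bounded by a polynomial in $ke^{o(k)}$. Hence $|q(ka)|=o(k)$.

(2) List the positive roots $\nu_1,\dots,\nu_M$ of $Y$ by non-decreasing height, and let $N'_j$ be the normal subgroup with Lie algebra $\bigoplus_{i\ge j}\fg'_{\nu_i}$. We show by induction on $j$ that
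\[
q(a)=m_j\,q_j(a)\,\tau_j(a),\qquad m_j\in N',\quad q_j(a)\in N'_j,\quad|\tau_j(a)^{Ta}|=o(|a|).
\]
The case $j=1$ is trivial, and the case $j=M+1$ is the assertion.

Given such a decomposition, $q_j(a)^{-1}q_j(b)=\tau_j(a)q(a)^{-1}q(b)\tau_j(b)^{-1}$, so $q_j$ satisfies \eqref{eq:incr}. Let $x(a)$ be the image of $q_j(a)$ in $N'_j/N'_{j+1}=\fg'_{\nu_j}$, and let $\ell=\nu_j\circ T\neq0$. For every $\varepsilon>0$ we get
\[
\|x(a)-x(b)\|\le C_\varepsilon\, e^{\ell(a)+\varepsilon|a|}\qquad\text{when }|a-b|\le1 .
\]
Choose a unit vector $v$ with $\ell(v)<0$, and take $\varepsilon<-\ell(v)$. Then $x(a+kv)$ converges as $k\to\infty$ to a limit $x_\infty$ that does not depend on $a$. Summing a geometric series gives $\|x(a)-x_\infty\|\le C'_\varepsilon\, e^{\ell(a)+\varepsilon|a|}$. We can therefore take $m_{j+1}=m_j\exp(x_\infty)$ and $\tau_{j+1}(a)=\exp(x(a)-x_\infty)\tau_j(a)$.
\end{proof}

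\begin{prop}\label{prop:phi}
The map $T$ is an isomorphism, and there is a measurable map $\varphi:N^\circ\to N'$ with
\[
d\big(f(pe^a),\varphi(p)e^{Ta}\big)=o(|a|)\qquad\text{for every }p\in N^\circ .
\]
Put $c(p,u)=\varphi(p)^{-1}\varphi(pu)$ when $p,pu\in N^\circ$. Then:
\begin{itemize}
\item[(1)] for every root vector $x\in\fn$ there is $s\in\RR$ such that $c(\cdot,\exp sx)$ is not almost everywhere equal to $1$;
\item[(2)] for every $\alpha\in\Sigma$ there is $\alpha'\in\Sigma'$ with $\alpha'\circ T\in\RR_{>0}\,\alpha$, and $c(p,u)\in N'_{\alpha'}$ for $u\in N_\alpha$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $Ta=0$ with $a\ne0$. Changing the sign of $a$ if necessary, $\mu(a)<0$ for some $\mu\in\Phi^+$. Take $0\ne x\in\fg_\mu$, and take $p$ such that $p\exp(sx)\in N^\circ$ for almost every $s$. Then Lemma \ref{lem:track}(1) contradicts Lemma \ref{lem:count} with $y_k=1$. So $T$ is injective, and it is an isomorphism because the ranks are equal.

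Lemma \ref{lem:track}(2) now defines $\varphi$. It is measurable, because $\varphi(p)$ is the limit of the $N'$-coordinate of $f(pe^{ka})$ when $Ta$ is in the open negative chamber.

If (1) fails for $x$, then by Fubini's theorem there is $p\in N^\circ$ with $\varphi(p\exp sx)=\varphi(p)$ for almost every $s$. This contradicts Lemma \ref{lem:count} with $y_k=\varphi(p)e^{kTa}$.

For (2), let $u\in N_\alpha$ and $\alpha(a)\ge0$. The distance $d(pe^{ta},pue^{ta})$ is bounded for $t\ge0$, so $|c(p,u)^{tTa}|=o(t)$. By \eqref{eq:dist}, every root $\nu$ occurring in $\log c(p,u)$ satisfies $\nu(Ta)\ge0$. This holds on the whole half-space $\{\alpha\ge0\}$, so $\nu\circ T$ is a positive multiple of $\alpha$. By (1), at least one such root $\nu$ exists.
\end{proof}

Put $\eta(p,a)=h'(f(pe^a))$.

\begin{prop}\label{prop:qi}
If $f$ is a quasi-isometric embedding, then $\varphi$ extends continuously to $N$. The distance $d(f(pe^a),\varphi(p)e^{\eta(p,a)})$ is uniformly bounded, and
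\begin{equation}\label{eq:E}
\big|c(p,u)^{\eta(p,a)}\big|\asymp|u^a|\qquad(p,u\in N,\ a\in\fa).
\end{equation}
\end{prop}

\begin{proof}
Let $D$ be given by Theorem \ref{thm:LS}. Let $Z\subset N\times N'$ be the set of pairs $(p,q)$ such that $f(pA)$ and $qA'$ are at Hausdorff distance at most $D$. It contains the graph of $\varphi$ over the dense set $N^\circ$. It is closed, and on $Z$ the point $q$ stays bounded when $p$ does. By \eqref{eq:dist} and \eqref{eq:flatdist}, distinct flats $qA'$ are at infinite Hausdorff distance. So $Z$ is the graph of a continuous map on $N$.

The second assertion follows from \eqref{eq:flatdist}. Using \eqref{eq:flatdist} twice more,
\[
\big|c(p,u)^{\eta(p,a)}\big|\asymp d\big(f(pe^a),\varphi(pu)A'\big)\asymp d\big(f(pe^a),f(puA)\big)\asymp d(pe^a,puA)\asymp|u^a|.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Suppose first that the data of Theorem \ref{thm:main} exist. The graded subalgebra $L\fn_0\oplus\fm_1\oplus\dots\oplus\fm_l$, together with $\fa'$, generates a subgroup of $S'$ isomorphic to $S_0\times R(\fm_1)\times\dots\times R(\fm_l)$, where $S_0$ is the Iwasawa group of $X_0$. By Lemma \ref{lem:undist} this subgroup is undistorted, so $X\emb Y$.

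For the converse we keep the notation of Section \ref{sec:boundary}. Steps 1 and 2 apply to any coarse embedding. In these two steps, identities between functions of $p\in N$ hold almost everywhere, for each value of the other variables. When $f$ is a quasi-isometric embedding they hold everywhere, by continuity. We write $[u,v]=u^{-1}v^{-1}uv$ for group commutators, and we use the cocycle identity $c(p,uv)=c(p,u)c(pu,v)$.

\step{Step 1: the commutator relations.}
For distinct $\alpha,\beta\in\Sigma$, let $U_{\alpha\beta}$ be the product of the groups $N_\gamma$ with $\gamma\in\Sigma\cap(\RR_{>0}\alpha+\RR_{>0}\beta)$. It is a normal subgroup of the group $N_\alpha N_\beta U_{\alpha\beta}$, and the quotient is $N_\alpha\times N_\beta$. Since $T$ is linear, Proposition \ref{prop:phi}(2) gives $c(p,w)\in U'_{\alpha'\beta'}$ for $w\in U_{\alpha\beta}$.

Let $u\in N_\alpha$ and $v\in N_\beta$. From $uv=vu[u,v]$ we get
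\[
c(p,u)\,c(pu,v)=c(p,v)\,c(pv,u)\,c(pvu,[u,v]).
\]
Reducing modulo $U'_{\alpha'\beta'}$ gives the first two identities below, and the third one follows:
\[
c(pv,u)=c(p,u),\qquad c(pu,v)=c(p,v),\qquad[c(p,u),c(p,v)]=c(pvu,[u,v]).
\]
So, for $u\in N_\alpha$, the function $c(\cdot,u)$ is right-invariant under every $N_\beta$ with $\beta\ne\alpha$.

Let $\fn_*$ be the sum of the $\fn_\gamma$ over the non-simple roots $\gamma\in\Sigma$, and let $N_*=\exp\fn_*$. This group contains all the $U_{\alpha\beta}$. The simple root groups generate $N$, so $c(\cdot,w)$ is a constant $\psi(w)$ when $w\in N_\gamma$ with $\gamma$ non-simple. The cocycle identity extends this to all $w\in N_*$, and shows that $\psi:N_*\to N'$ is a homomorphism. It is measurable, hence smooth. Let $L_*:\fn_*\to\fn'$ be its differential. By Proposition \ref{prop:phi}(1),
\begin{equation}\label{eq:nokill}
L_*x\ne0\qquad\text{for every root vector }x\in\fn_*.
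\end{equation}

If $\alpha$ is simple and $u\in N_\alpha$, then $c(p,u)$ depends only on the image of $p$ under the projection homomorphism $N\to N_\alpha$. For two distinct simple roots, these images are independent coordinates on $N$. For any $\alpha\in\Sigma$, let $P_\alpha\subset N_\alpha\times N'_{\alpha'}$ be the set of pairs $(u,u')$ with $u'$ in the essential range of $c(\cdot,u)$. We have shown that
\begin{equation}\label{eq:group}
[u',v']=\psi([u,v])\qquad\text{for }(u,u')\in P_\alpha,\ (v,v')\in P_\beta,\ \alpha\ne\beta .
\end{equation}

\step{Step 2: passing to Lie algebras.}
The graph $\Gamma$ of $\psi$ is a closed connected subgroup of the simply connected nilpotent group $N\times N'$. It is generated by the $P_\gamma$ with $\gamma$ non-simple. Relation \eqref{eq:group} says that $[P_\alpha,P_\beta]\subset\Gamma$ for $\alpha\ne\beta$. So every $P_\alpha$ lies in the normalizer of $\Gamma$, and $P_\alpha$ commutes with $P_\beta$ in the quotient of the normalizer by $\Gamma$. This quotient is a connected, simply connected nilpotent group, so the logarithms commute too. Let $\fp_\alpha\subset\fn_\alpha\oplus\fn'_{\alpha'}$ be the linear span of $\log P_\alpha$. Then
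\begin{equation}\label{eq:lie}
[x',y']=L_*[x,y]\qquad\text{for }(x,x')\in\fp_\alpha,\ (y,y')\in\fp_\beta,\ \alpha\ne\beta .
\end{equation}
Each $\fp_\alpha$ projects onto $\fn_\alpha$. If $\alpha$ is not simple, $\fp_\alpha$ is the graph of $L_*$ over $\fn_\alpha$.

\step{Step 3: weights and heights.}
From now on $f$ is a quasi-isometric embedding. Then $(u,c(p,u))\in P_\alpha$ for all $p\in N$ and $u\in N_\alpha$. We grade $\fn\oplus\fn'$ by giving $\fg_\mu$ the \emph{weight} $\mu$, and $\fg'_\nu$ the weight $\nu\circ T$.

The map $L_*$ preserves weights. Indeed, let $x\in\fg_\mu\subset\fn_*$, and suppose that $(L_*x)_\nu\ne0$. Fix $p\in N^\circ$ and apply \eqref{eq:E} to $u=\exp(e^{\mu(a)}x)$, for which $u^a=\exp x$. We find that $\mu(a)-\nu(\eta(p,a))$ is bounded above on $\fa$. Since $\eta(p,a)=Ta+o(|a|)$, this forces $\mu=\nu\circ T$. By \eqref{eq:nokill}, it follows that $L_*$ is injective.

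Let $\fq_\alpha$ be the span of the weight components of the elements of $\fp_\alpha$. The weights in $\fq_\alpha$ are positive multiples of $\alpha$. For $\alpha\ne\beta$, a sum $s\alpha+t\beta$ determines $s$ and $t$. Separating weights in \eqref{eq:lie} therefore shows that \emph{\eqref{eq:lie} holds with $\fq_\alpha,\fq_\beta$ in place of $\fp_\alpha,\fp_\beta$}.

Let $\Sigma_0\subset\Sigma$ be the set of roots coming from $X_0$. There is $c_0>0$ such that
\begin{equation}\label{eq:lower}
\|x'\|\ge c_0\|x\|\qquad\text{for }\alpha\in\Sigma_0,\ (x,x')\in\fq_\alpha .
\end{equation}
If $\alpha$ is not simple, this is the injectivity of $L_*$. If $\alpha$ is simple, choose an adjacent simple root $\beta$ and $(y,y')\in\fq_\beta$ with $0\ne y\in\fg_\beta$. By Lemma \ref{lem:sl2}, the map $x\mapsto L_*[x,y]$ is injective on $\fn_\alpha$, and \eqref{eq:lower} follows from \eqref{eq:lie}.

Next put $\varepsilon(p,a)=a-T^{-1}\eta(p,a)$. We claim that
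\begin{equation}\label{eq:height}
\alpha(\varepsilon(p,a))\text{ is bounded on }N\times\fa,\text{ for every }\alpha\in\Sigma_0 .
\end{equation}
Fix a unit vector $x\in\fg_\alpha$ and $K\ge1$, and let $u=\exp(Ke^{\alpha(a)}x)$, so that $u^a=\exp(Kx)$. By \eqref{eq:lower}, the component of weight $\alpha$ of $\log c(p,u)$ has norm at least $c_0Ke^{\alpha(a)}$. So that of $\log c(p,u)^{\eta(p,a)}$ has norm at least $c_0Ke^{\alpha(\varepsilon(p,a))}$. Taking $K=1$ in \eqref{eq:E}, we see that $\alpha(\varepsilon)$ is bounded above.

If $\alpha$ is not simple, then $c(p,u)^{\eta(p,a)}=\exp(Ke^{\alpha(\varepsilon(p,a))}L_*x)$. For a large fixed $K$, \eqref{eq:E} shows that this element is at distance at least $1$ from the identity. So $\alpha(\varepsilon)$ is bounded below. If $\alpha$ is simple and $\beta$ is an adjacent simple root, then $\alpha+\beta\in\Sigma_0$ is not simple, and $\alpha(\varepsilon)=(\alpha+\beta)(\varepsilon)-\beta(\varepsilon)$ is bounded below as well. This proves \eqref{eq:height}.

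\step{Step 4: the homomorphism $L$.}
It suffices to find, for each simple root $\alpha\in\Sigma_0$, a weight-preserving Lie algebra homomorphism $L_\alpha:\fn_\alpha\to\fn'_{\alpha'}$ whose graph lies in $\fq_\alpha$. Indeed, $L_*$ and the $L_\alpha$ then define a weight-preserving linear map $L:\fn_0\to\fn'$. It is a homomorphism by \eqref{eq:lie}, and it is injective by \eqref{eq:lower}.

By \eqref{eq:lower}, every weight of $\fn_\alpha$ is a weight of $\fn'_{\alpha'}$. So there are two cases.

\emph{Case $\alpha=2\alpha'\circ T$.} Then $2\alpha$ is not a weight of $\fn'_{\alpha'}$, so $\fn_\alpha=\fg_\alpha$ is abelian. Choose any linear map $L_\alpha:\fg_\alpha\to\fg'_{2\alpha'}$ with graph in $\fq_\alpha$. It is a homomorphism because $\fg'_{2\alpha'}$ is abelian.

\emph{Case $\alpha=\alpha'\circ T$.} The groups $N_\alpha$ and $N'_{\alpha'}$ are Carnot groups of step at most two. We write $\|\cdot\|_{cc}$ for their Carnot norms and $\delta_t$ for their dilations. On these groups, $u\mapsto u^a$ and $u'\mapsto u'^{\,b}$ are the dilations of ratios $e^{-\alpha(a)}$ and $e^{-\alpha'(b)}$. Given $p,u\in N_\alpha$ with $u\neq1$, choose $a$ with $e^{\alpha(a)}=\|u\|_{cc}$. Then $\|u^a\|_{cc}=1$, so \eqref{eq:E} and \eqref{eq:height} give
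\[
\|c(p,u)\|_{cc}\le Ce^{\alpha'(\eta(p,a))}\le C'e^{\alpha(a)}=C'\|u\|_{cc}.
\]
Thus $\varphi(1)^{-1}\varphi:N_\alpha\to N'_{\alpha'}$ is Lipschitz. By Pansu's differentiation theorem \cite{Pa}, there is $p\in N_\alpha$ such that the maps $u\mapsto\delta_{1/t}\,c(p,\delta_tu)$ converge, as $t\to0$, to a homomorphism commuting with the dilations. Let $L_\alpha$ be the induced map of Lie algebras. The logarithm of $(\delta_tu,c(p,\delta_tu))$ lies in $\fq_\alpha$, which is closed and invariant under the dilations. So the graph of $L_\alpha$ lies in $\fq_\alpha$.

\step{Step 5: the rank one factors.}
Let $\beta_i=\alpha_i'$, and let $\fm_i\subset\fn'_{\beta_i}$ be the graded subalgebra generated by the second projection of $\fq_{\alpha_i}$. Since $\fn_{\alpha_i}$ commutes with all the other $\fn_\gamma$, relation \eqref{eq:lie} shows that $L\fn_0,\fm_1,\dots,\fm_l$ commute pairwise. It remains to prove that $X_i\emb R(\fm_i)$.

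Translating $f$ by an element of $N'$, we may assume $\varphi(1)=1$; this changes neither $c$ nor $\eta$. Then $\varphi(N_{\alpha_i})\subset M_i:=\exp\fm_i$. Choose $b_0\in\fa'$ with $\beta_i(b_0)=1$. By Lemma \ref{lem:undist}, we may identify $R(\fm_i)$ with $M_i\exp(\RR b_0)$ and use the metric of $S'$ on it. Write the points of $X_i$ as $(u,t)=ue^{ta_i}$, where $u\in N_{\alpha_i}$ and $\alpha_i(a_i)=1$. Define
\[
\ell(u,t)=\beta_i(\eta(u,ta_i)),\qquad g(u,t)=\varphi(u)e^{\ell(u,t)b_0}.
\]
By Proposition \ref{prop:qi}, $f|_{X_i}$ is at bounded distance from a map into the undistorted subgroup $M_iA'$. The map $g$ is the composition of that map with the homomorphism $M_iA'\to R(\fm_i)$ that kills $\exp(\ker\beta_i)$. So $d(g(z),g(z'))\lesssim d(z,z')$.

For the reverse inequality, let $r=d(g(u,t),g(v,s))$ with $s\le t$. Note that for $w\in M_i$ the element $w^b$ depends only on $\beta_i(b)$. We have $|\ell(u,t)-\ell(v,s)|\lesssim r$, and hence
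\[
\big|c(u,u^{-1}v)^{\eta(u,ta_i)}\big|=d\big(g(u,t),\varphi(v)e^{\ell(u,t)b_0}\big)\lesssim r .
\]
By \eqref{eq:E}, $d((u,t),(v,t))\lesssim r$. It follows that $|\ell(u,t)-\ell(v,t)|\lesssim r$, and so $|\ell(v,t)-\ell(v,s)|\lesssim r$.

Now let $w=\exp(e^tx)$, where $x\in\fg_{\alpha_i}$ is a unit vector. Then $|w^{ta_i}|$ is bounded and $t-s\lesssim|w^{sa_i}|$. Applying \eqref{eq:E} at both heights,
\[
t-s\lesssim\big|c(v,w)^{\eta(v,sa_i)}\big|\lesssim\big|c(v,w)^{\eta(v,ta_i)}\big|+|\ell(v,t)-\ell(v,s)|\lesssim r .
\]
Therefore $d((u,t),(v,s))\lesssim r$, and $g$ is a quasi-isometric embedding. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Products of rank one spaces, and split groups}\label{sec:lists}

\subsection{Proof of Theorem \ref{thm:products}}
A \emph{frame} consists of $n$ linearly independent indivisible roots $\beta_i$ of $Y$, together with non-zero graded subalgebras $\fm_i\subset\fn'_{\beta_i}$ that commute pairwise. Linearly independent roots are all positive for a suitable ordering. So Theorem \ref{thm:main} says that $X_1\times\dots\times X_n\emb Y$ if and only if $X_i\emb R(\fm_i)$ for some frame. We must show that each listed product comes from a frame, and that for each frame the $R(\fm_i)$ embed into the factors of a listed product.

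We use the following consequence of Lemma \ref{lem:sl2}.
\begin{itemize}
\item[$(*)$] If $\mu$ and $\nu$ are orthogonal roots and $\dim\fg'_{\mu+\nu}=1$, then the bracket is a non-degenerate pairing of $\fg'_\mu$ with $\fg'_\nu$. So the dimensions of two commuting subspaces add up to at most $\dim\fg'_\mu$.
\end{itemize}

\step{Case (a).}
The root system is reduced and the largest multiplicity is $m$, so $R(\fm_i)\emb\Hy^{m+1}$ for every frame. There are always $n$ linearly independent roots no two of which add up to a root; this is Benoist's observation in the appendix of \cite{BN}. Their root spaces form a frame, which settles the case where all multiplicities equal $m$. The remaining groups, $\mathrm{SO}^*(4n)$ and $E_7^{-25}$, have type $C_n$ with $n\ge3$ and short roots of multiplicity $m$. For them we use the root spaces of
\begin{equation}\label{eq:diag}
e_1+e_2,\ e_1+e_3,\ \dots,\ e_1+e_n,\ e_2+e_3 .
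\end{equation}
They commute because no root has coordinate sum larger than $2$.

\step{Cases (b), (c), (d).}
The multiplicities of $\pm e_i\pm e_j$, $\pm e_i$ and $\pm2e_i$ are $(m,mk,m-1)$ in (b), $(4,4,1)$ in (c), and $(6,8,1)$ in (d). In all three cases let $m$ denote the first one. Call a root \emph{axial} if it is a multiple of some $e_i$. If $\beta_i$ is not axial, then $R(\fm_i)\emb\Hy^{m+1}$.

For $n\ge3$, the roots \eqref{eq:diag} give $(\Hy^{m+1})^n$. Moreover, commuting non-zero graded subalgebras of $\fg'_{e_i}\oplus\fg'_{2e_i}$, for $1\le i\le r$ with $r\ge1$, are completed to a frame by the root spaces of $e_1+e_j$, $j>r$. With $r=1$, this gives the first product in (c) and in (d).

Now take any frame, and let $r$ be its number of axial roots. Using the Weyl group, we may assume that $\beta_i$ is a positive multiple of $e_i$ for $i\le r$.

Suppose $r=0$. If $n\ge3$ we are done. If $n=2$, the two roots are orthogonal, and their sum has the form $\pm2e_i$. In (b), both $\fm_i$ are lines. This is clear for $\KK=\RR$; otherwise Lemma \ref{lem:sl2} shows that the centralizer in $\fg'_{\beta_2}$ of a root vector of $\fg'_{\beta_1}$ has dimension $m-(m-1)=1$, and symmetrically. In (c) and (d), by $(*)$ one of the $\fm_i$ has dimension at most $2$, respectively $3$, and $\Hy^3\subset\Hy^3_\CC$, $\Hy^4\subset\Hy^5_\CC$. In each case the $R(\fm_i)$ embed into the factors of the first listed product, with one axial root. So we assume $r\ge1$ from now on.

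In (b) we have $\fg'_{e_i}\cong\KK^k$ and $\fg'_{2e_i}\cong\operatorname{Im}\KK$. Up to normalization, the bracket $\fg'_{e_i}\times\fg'_{e_j}\to\fg'_{e_i+e_j}$ is the Hermitian product if $i\ne j$, and its imaginary part if $i=j$. So $\fm_1,\dots,\fm_r$ commute if and only if the $\KK$-spans $V_i\subset\KK^k$ of the spaces $\fm_i\cap\fg'_{e_i}$ are mutually orthogonal. If $k_i=\dim_\KK V_i$, then $\sum k_i\le k$, $\fm_i\subset V_i\oplus\operatorname{Im}\KK$, and $R(V_i\oplus\operatorname{Im}\KK)$ is the Iwasawa group of $\Hy_\KK^{k_i+1}$. This proves both directions.

In (c), Lemma \ref{lem:sl2} shows that $\ad x:\fg'_{e_j}\to\fg'_{e_i+e_j}$ is bijective for $0\ne x\in\fg'_{e_i}$ and $j\neq i$. So, for $i\le r$, all the $\fm_i$ except at most one are equal to the line $\fg'_{2e_i}$, and give $\Hy^2$. The remaining one gives a space that embeds into $\Hy^3_\CC$.

In (d), if $r=1$, or if some $\fm_i$ equals $\fg'_{2e_i}$, we land in $\Hy^5_\CC\times\Hy^7$. Otherwise there are commuting root vectors $x\in\fm_1\cap\fg'_{e_1}$ and $y\in\fm_2\cap\fg'_{e_2}$. By Lemma \ref{lem:sl2}, the centralizer $V_2$ of $x$ in $\fg'_{e_2}$ has dimension $8-6=2$, and so does the centralizer $V_1$ of $y$ in $\fg'_{e_1}$.

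Fix $0\ne z_i\in\fg'_{2e_i}$, and put $J_iv=[z_i,\theta v]$ for $v\in\fg'_{e_i}$. By Lemma \ref{lem:sl2}, $J_2y\ne0$ and $[x,\theta y]=0$. Since also $[x,z_2]=0$, we get $[x,J_2y]=0$. If $B$ is the Killing form, then
\[
B(\theta z_2,[y,J_2y])=B(\theta J_2y,J_2y)\ne0 .
\]
So $y$ and $J_2y$ span $V_2$, and $V_2\oplus\fg'_{2e_2}$ is a $3$-dimensional Heisenberg algebra containing $\fm_2$. The same holds for $V_1\oplus\fg'_{2e_1}\supset\fm_1$. Hence both $R(\fm_i)$ embed into $\Hy^2_\CC$. Conversely, commuting pairs $(x,y)$ of root vectors exist, and the same argument applied to the pair $(x,J_2y)$ gives $[J_1x,J_2y]=0$. So the two Heisenberg algebras commute, and they form a frame giving $\Hy^2_\CC\times\Hy^2_\CC$.

\step{Case (e).}
The root system is $F_4$. The long roots $\pm e_i\pm e_j$ have multiplicity $1$. The short roots $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$ have multiplicity $m$. If a frame has a long root, we land in $(\Hy^{m+1})^3\times\Hy^2$. The short roots fall into three families, each consisting of an orthonormal basis and its opposite. So if the four roots of a frame are short, two of them are orthogonal. Their sum is a long root, and by $(*)$ we land in one of the other listed products.

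Conversely, let $\sigma_\pm=\frac12(1,1,1,\pm1)$. The root spaces of $e_1,\sigma_+,\sigma_-,e_1+e_2$ form a frame. So do $\fg'_{\sigma_+}$, $\fg'_{\sigma_-}$, a $j$-dimensional subspace of $\fg'_{e_1}$, and its annihilator in $\fg'_{e_2}$.\qed

\subsection{Proof of Corollary \ref{cor:split}}
A semisimple subalgebra gives a totally geodesic subspace. The $AN$-map from type $A_n$ to type $C_n$, over $\RR$ or $\CC$, is constructed in \cite[Section 2]{FW}.

Conversely, suppose that $X$ embeds coarsely into $Y$. By Theorem \ref{thm:converse}(2) there is an $AN$-map $(T,L)$. Put $\tau\mu=\mu\circ T^{-1}$, so that $L\fg_\mu\subset\fg'_{\tau\mu}$. In a split or complex algebra, two positive root vectors commute exactly when the sum of their roots is not a root. Hence $\tau\Phi^+\subset\Phi'$, and
\begin{equation}\label{eq:sum}
\alpha+\beta\in\Phi\iff\tau\alpha+\tau\beta\in\Phi'\qquad(\alpha,\beta\in\Phi^+).
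\end{equation}

Let $n=2$. Since $|\Phi|\le|\Phi'|$ and $A_2\subset G_2$, we only have to exclude the pair $(B_2,G_2)$. Let $\alpha,\beta,\beta+\alpha,\beta+2\alpha$ be the positive roots of $B_2$. By \eqref{eq:sum}, $\tau\beta$, $\tau(\beta+\alpha)$ and $\tau(\beta+2\alpha)$ are the last three terms of a $\tau\alpha$-string. In $G_2$ such a string has four terms, and the sum of the middle two is a root. This contradicts $2\beta+\alpha\notin\Phi$.

Let $n\ge3$, and put $\kappa(\alpha)=|\tau\alpha|^2/|\alpha|^2$. Suppose that $\alpha,\beta,\alpha+\beta\in\Phi^+$. The roots in the plane of $\alpha$ and $\beta$ form a system of type $A_2$ or $B_2$, and so do the roots in its image. If the first system is $B_2$, its string of three roots forces $\tau$ to be a similarity on this plane. If it is $A_2$, then by \eqref{eq:sum} neither $2\tau\alpha+\tau\beta$ nor $\tau\alpha+2\tau\beta$ is a root. So either $\tau$ is a similarity on the plane, or $\tau\alpha$ and $\tau\beta$ are orthogonal short roots. In all cases
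\[
\kappa(\alpha)=\kappa(\beta),\qquad\kappa(\alpha+\beta)\in\{\kappa(\alpha),2\kappa(\alpha)\}.
\]
Thus $\kappa$ takes a single value $\kappa_0$ on the simple roots. It takes the same value on every positive root other than the highest root $\tilde\alpha$, since such a root can be added to a simple root.

The sums of simple roots along paths in the Dynkin diagram are roots, and a quadratic form is determined by its values on them. So $\tau$ is a similarity, unless $\tilde\alpha$ is such a sum, which means that $\Phi=A_n$, and $\kappa(\tilde\alpha)=2\kappa_0$. In that case, let $\gamma_1,\dots,\gamma_n$ be the simple roots in their natural order. Then $\tau\gamma_1$ and $\tau\gamma_2$ are short roots at angle $2\pi/3$ in a system with two root lengths, so $\Phi'$ is $C_n$ or $F_4$. In $F_4$, the roots $\tau\gamma_1$ and $\tau\gamma_3$ would be short and orthogonal. Their sum would then be a root, contrary to \eqref{eq:sum}. So $\Phi'=C_n$.

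Finally, suppose that $\tau$ is a similarity, and let $\gamma_i$ be the simple roots of $\Phi$. The $\tau\gamma_i$ have the same Cartan integers as the $\gamma_i$. By \eqref{eq:sum}, for $i\neq j$ the $\tau\gamma_i$-string through $\tau\gamma_j$ extends upwards exactly as far as the $\gamma_i$-string through $\gamma_j$. So $\tau\gamma_j-\tau\gamma_i$ is not a root. By Serre's theorem, the root spaces of the $\pm\tau\gamma_i$ generate a subalgebra isomorphic to $\fg$.\qed

\section{Appendix}

We prove Theorem \ref{thm:converse}(2). An $AN$-map is a coarse embedding, so we start from a coarse embedding and construct an $AN$-map. Proposition \ref{prop:phi} and Steps 1 and 2 of Section \ref{sec:proof} apply. Since $\Phi'$ is reduced, each $\fn'_{\alpha'}=\fg'_{\alpha'}$ is abelian.

First, $\Phi$ is reduced. Otherwise $X$ has a factor of type $BC_j$ with $j\ge2$, and this factor has a non-simple root $\gamma\in\Sigma$ with $2\gamma\in\Phi$. The homomorphism $L_*$ sends $\fn_\gamma$ into an abelian algebra, so it kills $\fg_{2\gamma}=[\fg_\gamma,\fg_\gamma]$. This contradicts \eqref{eq:nokill}. Thus every $\fn_\alpha=\fg_\alpha$ is abelian.

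Define a linear map $L:\fn\to\fn'$ as follows. On $\fn_*$ put $L=L_*$. If $\alpha$ is a simple root of $X_0$, let $L|_{\fg_\alpha}$ be any linear map with graph in $\fp_\alpha$. If $\alpha$ is the root of a factor $\Hy^2$, then the second projection of $\fp_\alpha$ is non-zero by Proposition \ref{prop:phi}(1), and we let $L$ embed the line $\fg_\alpha$ into it.

By \eqref{eq:lie}, $[Lx,Ly]=L[x,y]$ whenever $x$ and $y$ lie in distinct root spaces; both sides vanish if one of them comes from a factor $\Hy^2$. Both sides also vanish when $x$ and $y$ lie in the same root space. So $L$ is a homomorphism, and $L\fg_\alpha\subset\fg'_{\alpha'}$.

The map $L$ is injective on each root space. For non-simple roots this is \eqref{eq:nokill}, and for the factors $\Hy^2$ it holds by construction. Let $\alpha$ be a simple root of $X_0$ and $0\ne x\in\fg_\alpha$, and take a root vector $y$ of an adjacent simple root. By Lemma \ref{lem:sl2}, $[x,y]$ is a root vector of $\fn_*$, so $[Lx,Ly]=L_*[x,y]\ne0$. Since $\alpha\mapsto\alpha'$ is injective, $L$ is injective.

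The roots $\alpha'$ with $\alpha$ simple are linearly independent. So there is an isomorphism $T_1:\fa\to\fa'$ with $\alpha'\circ T_1=\alpha$ for every simple root $\alpha$. The identity $[T_1a,Lx]=L[a,x]$ holds on the simple root spaces. These generate $\fn$, so it holds everywhere, and $(T_1,L)$ is an $AN$-map.\qed

\end{document}
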